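\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{propn}{Proposition}[section]
\newtheorem{thm}[propn]{Theorem}
\newtheorem{lemma}[propn]{Lemma}
\newtheorem{cor}[propn]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\init}{\mathfrak{h}}
\newcommand{\noise}{\mathsf{k}}
\newcommand{\Hil}{\mathsf{H}}
\newcommand{\Kil}{\mathsf{K}}
\newcommand{\Al}{\mathsf{A}}
\newcommand{\Bl}{\mathsf{B}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\Es}{\mathcal{E}}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\Rplus}{\mathbb{R}_+}
\newcommand{\Tor}{\mathbb{T}}
\newcommand{\ot}{\otimes}
\newcommand{\vot}{\mathbin{\overline{\otimes}}}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
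\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}

\begin{document}

\title[The dilation problem for Markov semigroups]
{Quantum stochastic cocycles \\ and the dilation problem \\ for Markov semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Evans--Hudson dilation problem asks whether a Markov semigroup, whose
generator has a ${}^*$-algebra as a core, is the expectation semigroup of
a ${}^*$-homomorphic quantum stochastic cocycle. It is answered in the
negative. A conservative Feller semigroup is constructed which preserves
a dense algebra of smooth functions, as do its generator and a full matrix
of structure maps, but which has no dilation in any noise dimension, even
after ampliation. For symmetric semigroups an index obstruction is found.
It shows that Brownian motion on a compact metric graph has a dilation only
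if the graph is an interval or a circle. In the positive direction, every
convolution semigroup of states on a regular locally compact quantum group
is realised on Fock space, with no assumption on its generator.
\end{abstract}

\maketitle

\section*{Introduction}

Let $P=(P_t)_{t\ges0}$ be a semigroup of completely positive contractions
on a $C^*$-algebra $\Al\subset B(\init)$, and let $\Fock_t$ be the
symmetric Fock space over $L^2([0,t[;\noise)$, with vacuum $\Omega$. An
\emph{Evans--Hudson dilation} of $P$ is a family of ${}^*$-homomorphisms
$j_t:\Al\to B(\init\ot\Fock_t)$, with matrix elements in $\Al$, such that
\[
j_{s+t}=(j_s\ot\id)\circ j_t \quad\text{and}\quad
P_t=(\id\ot\,\omega_\Omega)\circ j_t,
\]
where $\omega_\Omega$ is the vacuum state. Such a cocycle is called a
\emph{quantum stochastic flow} (\cite{Eva}). It is the quantum counterpart
of the solution of a stochastic differential equation, and deciding which
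semigroups arise from flows is one of the basic problems of quantum
stochastic analysis (see \cite{SiG}).

Dilations exist for norm-continuous semigroups on $B(\init)$ (\cite{HuP}),
on von Neumann algebras (\cite{GoS}) and on separable unital
$C^*$-algebras (\cite{GPS}). For an unbounded generator $L$ one must make
sense of the It\^o correction $L(a^*a)-L(a)^*a-a^*L(a)$, and so the usual
hypothesis is that $L$ has a ${}^*$-algebra as a core (\cite{AcM}). The
known existence theorems add to this growth, covariance or integrability
conditions (\cite{FaS}, \cite{SiG}, \cite{DGS}, \cite{BeW}). Lindsay and
Wills, developing an idea of Accardi and Kozyrev (\cite{AcK}), showed how
completely positive cocycles may be built from semigroups on matrix spaces
without such conditions (\cite{LW1}), and applied this to unbounded
structure maps (\cite{LW2}). Their method does not decide whether the
cocycle is multiplicative. The question remaining is whether smoothness of
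the semigroup always permits \emph{some} choice of noise and structure maps
for which it is.

We show that it does not. In Section~\ref{smooth} we construct a
conservative Feller semigroup on the product of a circle and a Cantor set,
with an invariant probability measure. The smooth cylinder functions form
a core which is invariant under the semigroup, its generator and a full
matrix of structure maps. Nevertheless the semigroup has no Evans--Hudson
dilation, and neither does its tensor product with the identity semigroup
of any unital $C^*$-algebra (Theorem~\ref{main}). The noise dimension space
is arbitrary here, and the flow is not assumed to be unital, to be
continuous in time, or to solve any equation.

Symmetry does not help either. In Section~\ref{index} we show that, for
diffusions on metric graphs, a dilation forces the index of the gradient to
be nonnegative. This yields a symmetric Feller semigroup with no dilation,
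the whole domain of whose generator is a ${}^*$-algebra. A local form of the
argument shows that Brownian motion on a compact connected metric graph has
a dilation if and only if the graph is an interval or a circle
(Theorem~\ref{graph}).

Translation invariance, on the other hand, can replace smoothness
altogether. In Section~\ref{levy} we prove that every weak${}^*$-continuous
convolution semigroup of states on a regular locally compact quantum group
is realised by a convolution cocycle of representations on Fock space
(Theorem~\ref{qg}). Hence the semigroups that it induces through actions
all have dilations. Such realisations were known for duals of groups
(\cite{Ara}, \cite{PaS}), for compact quantum groups (\cite{Sch}) and, on
arbitrary locally compact quantum semigroups, under the assumption of
norm continuity (\cite{LiS}).

The negative results have classical antecedents: Barlow's equations without
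strong solutions (\cite{Bar}), Tsirelson's theorem that Walsh's Brownian
motion does not live in a Brownian filtration (\cite{Ts1}), and the time
changes of \'Emery and Schachermayer (\cite{EmS}). Those arguments compare
two copies of a process driven by related noises. They do not apply to a
quantum flow, since the operators describing motion from two different
starting points need not commute. We use instead the fact that a vector in
Fock space has finitely many particles. Particle expansions were used as a
test for strong solutions by Veretennikov and Krylov (\cite{VeK}), and the
positive result owes its strategy to Tsirelson's work on unitary Brownian
motions (\cite{Ts2}). Finiteness of the particle number is what separates
Fock noise from the general noises over which Skeide obtains dilations
(\cite{Ske}).

Two questions are left open. Our counterexamples live on algebras with
nontrivial centre, and we do not decide the problem for simple algebras.
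Nor do we know whether Theorem~\ref{qg} holds without regularity of the
quantum group.

\bigskip\noindent
\emph{General notational conventions.} Inner products are linear in the
second argument. For a vector $v$ we write $E_v$ for $I\ot\ket v$ and $E^v$
for its adjoint. If $\xi$ is a function with values in a Hilbert space then
$|\xi|$ denotes its pointwise norm. Operators are ampliated without comment
to any further Hilbert space factors that are present.

\section{Flows and their vacuum isometries}\label{flows}

This section fixes the definitions, and extracts from a flow the only data
that our obstructions use.

\subsection*{Flows}

The noise dimension space $\noise$ is an arbitrary Hilbert space. By
shifting the second factor we identify $\Fock_s\ot\Fock_t$ with
$\Fock_{s+t}$. The $n$-particle subspace of $\Fock_t$ consists of the
square-integrable $\noise^{\ot n}$-valued functions on
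$\{0<s_1<\dots<s_n<t\}$.

A \emph{flow} on a $C^*$-algebra $\Al\subset B(\init)$ is a family of
${}^*$-homomorphisms $j_t:\Al\to B(\init\ot\Fock_t)$, with $j_0=\id$, such
that $E^vj_t(a)E_{v'}\in\Al$ for all $v,v'\in\Fock_t$, and
\begin{equation}\label{cocycle}
E^{v\ot w}j_{s+t}(a)E_{v'\ot w'}
=E^vj_s\bigl(E^wj_t(a)E_{w'}\bigr)E_{v'}
\end{equation}
for all $v,v'\in\Fock_s$ and $w,w'\in\Fock_t$. These are the
${}^*$-homomorphic cocycles of \cite[Section~4]{LW1}, with the identity
operator on the future factor of Fock space suppressed. The flow is a
\emph{dilation} of the semigroup $(E^\Omega j_t(\cdot)E_\Omega)_{t\ges0}$.

\subsection*{Flows over a commutative base}

Let $X$ be a compact metrisable space and let $P$ be a conservative Feller
semigroup on $C(X)$, with a finite invariant measure $m$ of full support.
Then $P$ acts contractively on $L^1(X)$, on $L^\infty(X)$, and on
$L^2(X;\Kil)$ for every Hilbert space $\Kil$. By an \emph{ampliation} of $P$
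we mean the restriction of $(P_t\vot\id)_{t\ges0}$ to an invariant
$C^*$-algebra $\Al$, acting on $L^2(X;\Kil)$ with $\Kil\neq\{0\}$, such that
\[
C(X)\ot I\subset\Al\subset L^\infty(X)\vot B(\Kil).
\]
The case $\Kil=\Comp$ includes $P$ itself, on $C(X)$ or on $L^\infty(X)$.
Working on $L^2(X)$ asks for multiplicativity only at almost every starting
point, so our negative results also exclude flows which are multiplicative
at every point.

\begin{lemma}\label{isom}
Let $j$ be a dilation of an ampliation of $P$. Fix a unit vector
$\eta\in\Kil$, put $\zeta=1\ot\eta$, and let $\init_0$ be the closure of
$\Al\zeta$. Then $V_t:a\zeta\mapsto j_t(a)(\zeta\ot\Omega)$ defines
isometries $\init_0\to\init_0\ot\Fock_t$ with the following
properties\textup:
\begin{enumerate}
\item[(a)] $E^\Omega V_t\xi=P_t\xi$\textup;
\item[(b)] $V_{s+t}=(V_s\ot I)V_t$\textup;
\item[(c)] $|V_t\xi|^2=P_t(|\xi|^2)$ almost everywhere.
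\end{enumerate}
They persist for $\xi\in\init_0\ot\Hil$, for any Hilbert space $\Hil$.
\end{lemma}

\begin{proof}
A function $g\in L^\infty(X)$ commutes with $\Al$, and so with each
$j_t(a)$. Therefore
\[
\ip{j_t(a)(\zeta\ot\Omega)}{g\,j_t(a)(\zeta\ot\Omega)}
=\ip{\zeta}{g\,E^\Omega j_t(a^*a)E_\Omega\zeta}
=\int g\,P_t(|a\zeta|^2)\,dm.
\]
Taking $g=1$ shows that $V_t$ is well defined and isometric, and general $g$
gives~(c). Its range lies in $\init_0\ot\Fock_t$ because
$E^vj_t(a)E_\Omega\in\Al$. Part~(a) is the dilation property, and~(b)
is~\eqref{cocycle} with $v'=w'=\Omega$. The last statement follows on summing
over an orthonormal basis of $\Hil$.
\end{proof}

\section{A smooth semigroup with no dilation}\label{smooth}

The process studied in this section consists of a clock and a sequence of
registers. The $n$th register is randomised at a moment which is selected by
the contents of the $(n+1)$st. Its final value does not depend on that moment,
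which makes the semigroup smooth. A Fock space, however, records the moment.

\subsection*{The semigroup}

For $n\ges1$ let $Y_n$ be a set with $d_n=2^{n+2}$ elements. Put
\[
Y=\prod_{n\ges1}Y_n,\qquad X=\Tor\times Y,\qquad\Tor=\mathbb R/\mathbb Z,
\]
and let $m$ be the product of the uniform probability measures. Let $\Alg_N$
be the algebra of functions of $(x,y_1,\dots,y_N)$ which are smooth in $x$,
and let $\Alg=\bigcup_N\Alg_N$. Write $M_n$ for the operator which averages
over the coordinate $y_n$.

We call $I_n=\,]2^{-n-1},2^{-n}[\,\subset\Tor$ the $n$th \emph{window}. In
$I_n$ choose disjoint closed intervals $J_{n,a}$ ($a\in Y_{n+1}$), called
\emph{slots}, and smooth functions $r_{n,a}\ges0$ supported in $J_{n,a}$ with
\[
\int r_{n,a}^2\,dx=\lambda_n:=\tfrac12\log d_n .
\]
Set $r_n(x,y)=r_{n,y_{n+1}}(x)$ and
\begin{equation}\label{gen}
Lf=\partial_xf+\sum_{n\ges1}r_n^2\,(M_nf-f),\qquad f\in\Alg.
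\end{equation}
The sum is finite for each $f$, and $L(\Alg)\subset\Alg$.

\begin{propn}\label{semigroup}
The closure of $L$ generates a conservative Feller semigroup $P$ on $C(X)$.
The measure $m$ is invariant, and $P_t(\Alg_N)\subset\Alg_{N+2}$ for all $t$
and $N$.
\end{propn}

\begin{proof}
Keep only the terms $n\les K$ in~\eqref{gen}. The resulting bounded
perturbation of $\partial_x$ generates a conservative Feller semigroup $P^K$.
It preserves $m$, since $r_n$ does not depend on $y_n$, and it preserves
$\Alg$. It is given by
\[
(P^K_tf)(x,\cdot)=Q^K(x,x+t)\,f(x+t,\cdot),
\]
where $Q^K(x,x')$ is a product with one factor for each passage of $[x,x']$
through a window $I_n$ with $n\les K$, the earliest on the left. The factor is
\begin{equation}\label{factor}
M_n+\exp\Bigl(-\int r_n^2\Bigr)(I-M_n),
\end{equation}
the integral being taken over that passage. For a complete passage it is
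\begin{equation}\label{Qn}
Q_n:=M_n+e^{-\lambda_n}(I-M_n),
\end{equation}
which involves no coordinate but $y_n$. Only the first and last passages can
be incomplete.

Apply the product to a function of $y_1,\dots,y_N$. The rightmost factor
yields a function of $y_1,\dots,y_{N+1}$, the complete passages preserve such
functions, and the leftmost factor yields a function of $y_1,\dots,y_{N+2}$.
Throughout, every factor with $n>N+1$ acts as the identity. Thus, for
$f\in\Alg_N$, the function $P^K_tf$ lies in $\Alg_{N+2}$ and is the same for
all $K\ges N+1$. It follows that $P^K$ converges strongly to a conservative
Feller semigroup $P$ which preserves $m$, and whose generator extends $L$.
Being dense and invariant, $\Alg$ is a core.
\end{proof}

There is no algebraic obstacle to a dilation. For $b\in Y_n$ let
$\kappa_{n,b}$ be the map of $X$ which replaces $y_n$ by $b$, and define a
column and a diagonal matrix, indexed by the pairs $(n,b)$, by
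\[
\delta(f)=\bigl(d_n^{-1/2}r_n\,(f\circ\kappa_{n,b}-f)\bigr)_{n,b},\qquad
\pi(f)=\operatorname{diag}(f\circ\kappa_{n,b}).
\]
Then $\pi$ is a unital ${}^*$-homomorphism, and the Evans--Hudson structure
relations
\[
\delta(fg)=\delta(f)g+\pi(f)\delta(g),\qquad
L(\bar fg)-\overline{Lf}\,g-\bar f\,Lg=\delta(f)^*\delta(g)
\]
hold. For $f\in\Alg$ the entries of $\delta(f)$ and $\pi(f)-f$ lie in $\Alg$,
and only finitely many of them are nonzero.

\subsection*{Counting particles}

\begin{thm}\label{main}
The semigroup $P$ of Proposition~\textup{\ref{semigroup}} has no Evans--Hudson
dilation, for any noise dimension space. The same is true of every ampliation
of~$P$.
\end{thm}

\begin{proof}
Suppose that there is a dilation, and let $V$ be as in Lemma~\ref{isom}. Let
$\xi$ be $\eta$ times the indicator function of
$\{\frac12\les x<\frac34,\ y_1=a_1\}$, for some fixed $a_1\in Y_1$; thus
$\xi\in\init_0$. Let $\Pi_N$ be the projection onto the part of $\Fock_1$ with
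at least $N$ particles. We shall prove that
\begin{equation}\label{half}
\norm{\Pi_NV_1\xi}^2\ges\tfrac12\norm\xi^2\quad\text{for every }N.
\end{equation}
Since $\Pi_N\to0$ strongly, this is a contradiction.

\smallskip
\emph{Step 1: localising the clock.}
Fix $N$, and list the slots of the first $N$ windows from right to left as
$J^1,\dots,J^p$. Choose $\varepsilon>0$, with $1/(4\varepsilon)$ an integer,
and points $c_1>\dots>c_p>0$, such that $[c_i,c_i+\varepsilon]$ lies in the gap
between slots immediately to the left of $J^i$. Cut $\xi$ into pieces whose
$x$-supports are disjoint intervals $[c_0,c_0+\varepsilon[$.

By Lemma~\ref{isom}(c), $V_t$ translates $x$-supports by $-t$. The images of
the pieces under $\Pi_NV_1$ are therefore orthogonal, and it suffices to
prove~\eqref{half} for a single piece $\xi_0$.

Put $V^i=V_{c_{i-1}-c_i}$. It carries functions supported in
$[c_{i-1},c_{i-1}+\varepsilon[$ to functions supported in
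$[c_i,c_i+\varepsilon[$, and we identify these intervals by translation. In the
corresponding time the clock crosses $J^i=J_{n,a}$ completely and meets no
other slot. By~\eqref{factor} the semigroup therefore acts as the operator
$Q^i$ which equals $Q_n$ on $\{y_{n+1}=a\}$, and equals the identity on the
complement of that set. Write $V^i=E_\Omega Q^i+B^i$. By Lemma~\ref{isom},
$B^i$ has no vacuum component and
\begin{equation}\label{B}
|B^i\psi|^2=Q^i(|\psi|^2)-|Q^i\psi|^2 .
\end{equation}
Two things follow. First, $B^i\psi$ is supported in $\{y_{n+1}=a\}$. Secondly,
if $\psi$ is supported in $\{y_{n+1}=a'\}$, for some $a'$, then so are $Q^i\psi$
and $B^i\psi$.

\smallskip
\emph{Step 2: one window.}
Let $W_n$ be the composite of the operators $V^i$ belonging to the $n$th
window, and expand it using $V^i=E_\Omega Q^i+B^i$. By Step~1, every term with
two or more factors $B^i$ vanishes. Hence
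\[
W_n=E_\Omega Q_n+\sum_{a\in Y_{n+1}}W_{n,a},
\]
where $W_{n,a}$ is the term whose only factor $B^i$ is the one for $J_{n,a}$.
The function $W_{n,a}\psi$ is supported in $\{y_{n+1}=a\}$. Among the Fock
factors for this window, it is orthogonal to the vacuum in the factor for
$J_{n,a}$, and equal to the vacuum in all the others. So, for distinct $a$,
these functions take their \emph{values} in orthogonal subspaces.

\smallskip
\emph{Step 3: iteration.}
For $n=1,\dots,N$ put $\xi_n=\sum_aW_{n,a}\xi_{n-1}$. As $W_n$ is isometric,
\[
\norm{\xi_n}^2=\norm{\xi_{n-1}}^2-\norm{Q_n\xi_{n-1}}^2.
\]
If $\psi$ is supported in a set $\{y_n=a\}$ then
$\norm{M_n\psi}^2=\norm\psi^2/d_n$, and so~\eqref{Qn} gives
\[
\norm{Q_n\psi}^2\les\bigl(d_n^{-1}+e^{-2\lambda_n}\bigr)\norm\psi^2
=2^{-n-1}\norm\psi^2 .
\]
Now $\xi_0$ is such a function for $n=1$. For $n>1$, Step~2 exhibits
$\xi_{n-1}$ as a sum of such functions with values in mutually orthogonal
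subspaces, and $Q_n$ preserves this orthogonality because it acts only on the
variable $y$. The estimate therefore holds for $\psi=\xi_{n-1}$, whence
\[
\norm{\xi_N}^2\ges\prod_{n=1}^N(1-2^{-n-1})\,\norm{\xi_0}^2
\ges\tfrac12\norm{\xi_0}^2 .
\]
By Lemma~\ref{isom}(b), $\xi_N$ is the component of $V_{c_0-c_p}\xi_0$ having at
least one particle in each of $N$ disjoint time intervals. To obtain $V_1\xi_0$
we apply the isometry $V_{1-(c_0-c_p)}$, which does not act on these Fock
factors. This proves~\eqref{half}.
\end{proof}

\section{An index obstruction}\label{index}

We now turn to symmetric semigroups. Here a dilation determines a completely
positive map on trace class operators, and the obstruction comes from
comparing two traces.

\subsection*{Diffusions on a metric graph}

Let $G$ be a connected metric graph, not a single point, with finitely many
edges, each of finite length. Let $m=w\,ds$, where $ds$ is length measure and
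$w$ is integrable, continuous away from the vertices, and bounded below by a
positive constant. Put $\init=L^2(G,m)$. Having oriented the edges, define
closed operators in $\init$ by
\[
\delta f=w^{-1/2}f'\quad(f\in H^1(G)),\qquad
D=\delta^*\delta,\qquad D'=\delta\delta^*,
\]
where $H^1(G)$ consists of the continuous functions with $f'\in L^2(ds)$. Thus
$Df=-f''/w$, with the condition that the outward derivatives of $f$ sum to zero
at each vertex. For $f,g\in\Dom D$ the derivatives are continuous on each
closed edge, $fg\in\Dom D$, and
\begin{equation}\label{leibniz}
D(fg)=fDg+gDf-2f'g'/w .
\end{equation}
The symmetric Markov semigroup $P_t=e^{-tD/2}$ is Feller, since
$\Dom D\subset C(G)$ and the smooth functions which are constant near each
vertex are dense in $C(G)$. For $w=1$ it is the semigroup of Brownian motion on
$G$.

Set $\rho=(I+D)^{-1}$ and $\rho'=(I+D')^{-1}$. The inclusion
$H^1(G)\subset C(G)$ is bounded and $m$ is finite, so $\rho$ is of trace class.
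The kernel of $\delta$ consists of the constants. The kernel of $\delta^*$
consists of the functions $f$ for which $w^{1/2}f$ is constant on each edge and
has zero net flow at each vertex; its dimension is the first Betti number
$b_1(G)$. As $D$ and $D'$ are unitarily equivalent off their kernels, we have
the familiar index formula (cf.\ \cite{FKW})
\begin{equation}\label{ind}
\Tr\rho-\Tr\rho'=1-b_1(G).
\end{equation}

\subsection*{The particle expansion}

Suppose that $P$ has a dilation, on $C(G)$ or on $L^\infty(G)$, and let
$V_t:\init\to\init\ot\Fock_t$ be given by Lemma~\ref{isom}. Write $V_t^{(n)}$ for
its $n$-particle component. Reading coefficients off the one-particle component
of a cocycle is an idea of Journ\'e (\cite{Jou}; see also \cite{AcM}).

\begin{lemma}\label{expansion}
There is a measurable function $u:G\to\noise$, with $|u|\les1$, such that
\begin{equation}\label{kernel}
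(V^{(n)}_tf)(s_1,\dots,s_n)
=P_{s_1}\,u\delta\,P_{s_2-s_1}\,u\delta\cdots u\delta\,P_{t-s_n}f
\end{equation}
for all $f\in\init$, $n\ges1$ and $t>0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{isom}(a) and (b),
\[
(V^{(1)}_{s+t}f)(r)=
\begin{cases}
(V^{(1)}_sP_tf)(r)&\text{if }r<s,\\
P_s\bigl[(V^{(1)}_tf)(r-s)\bigr]&\text{if }r>s.
\end{cases}
\]
Let $f$ be an eigenvector, say $P_tf=e^{-\mu t}f$. The first case provides
$v\in L^2_{\mathrm{loc}}(\Rplus;\init\ot\noise)$ with
$(V_t^{(1)}f)(r)=e^{-\mu(t-r)}v(r)$. The second shows that, for each $s$,
$v(s+r)=P_sv(r)$ for almost all $r$. Moreover
\[
\int_0^t\norm{v(r)}^2dr\les e^{2\mu t}\bigl(\norm f^2-\norm{P_tf}^2\bigr)=O(t)
\quad\text{as }t\to0.
\]
The means $t^{-1}\int_0^tv$ thus have a weak limit point $\Lambda f$ as $t\to0$,
and $v(s)=P_s\Lambda f$ at every Lebesgue point $s$ of $v$. This identity
determines $\Lambda f$. So $\Lambda$ extends linearly to the span $\mathcal D$
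of the eigenvectors, and
\[
(V^{(1)}_tf)(r)=P_r\Lambda P_{t-r}f\quad\text{for }f\in\mathcal D.
\]
Lemma~\ref{isom}(c) now gives, almost everywhere on $G$,
\[
\int_0^t|P_r\Lambda P_{t-r}f|^2\,dr\les P_t(|f|^2)-|P_tf|^2 .
\]
Divide by $t$ and let $t\to0$. Both sides converge in $L^1(G)$, and
by~\eqref{leibniz} the result is $|\Lambda f|\les|\delta f|$.

Choose a linear basis $(f_i)$ of $\mathcal D$. Off one null set the last
inequality holds for all finite combinations of the $f_i$ with complex rational
coefficients, and hence for all of $\mathcal D$. At such a point $x$ put
$u(x)=(\Lambda f_i)(x)/(\delta f_i)(x)$, for the least $i$ such that
$(\delta f_i)(x)\neq0$, and put $u(x)=0$ if there is no such $i$. Then $|u|\les1$
and $\Lambda f=u\delta f$. Since
$\int_0^\infty\norm{\delta P_rf}^2dr\les\norm f^2$, the case $n=1$
of~\eqref{kernel} extends by continuity to all $f\in\init$.

Finally, take rationals $0=q_0<q_1<\dots<q_{n-1}<t$ and put $q_n=t$. On the set
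where $q_{i-1}<s_i<q_i$ for each $i$, Lemma~\ref{isom}(b) expresses $V^{(n)}_t$
as the composite of the operators $V^{(1)}_{q_i-q_{i-1}}$. This
gives~\eqref{kernel} there, and countably many such sets cover the simplex.
\end{proof}

\subsection*{A trace inequality}

Define a completely positive map $\Phi$ on $B(\init)$ by
\begin{equation}\label{Phi}
\ip f{\Phi(Z)g}=\int_0^\infty e^{-t}\ip{P_t\delta^*f}{ZP_t\delta^*g}\,dt,
\qquad f,g\in\Dom\delta^*.
\end{equation}
It is bounded because $\Phi(I)=I-\rho'$. It maps $\ket f\bra f$ to
$\int_0^\infty e^{-t}\ket{\delta P_tf}\bra{\delta P_tf}\,dt$, so it preserves the
trace class, where
\begin{equation}\label{trPhi}
\Tr\Phi(Z)=\Tr Z-\Tr Z\rho .
\end{equation}
This is the map underlying Davies' minimal semigroup (\cite{Dav}). Note that it
does not involve $u$.

\begin{propn}\label{trace}
Suppose that $P$ has a dilation. Let $\varphi\in L^\infty(G)$ be nonnegative, and
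let $Z\in B(\init)$ be a self-adjoint operator such that $Z-\varphi$ and
$\Phi(Z)-\varphi$ are of trace class. Then
\[
\Tr\bigl(Z-\Phi(Z)\bigr)\les\Tr Z\rho .
\]
\end{propn}

\begin{proof}
Let $u_1,u_2,\dots$ be the components of $u$ in an orthonormal basis of a
separable subspace containing its values. Put $\Sigma(T)=\sum_ku_kTu_k^*$ and
$\Theta=\Sigma\circ\Phi$. Integrating~\eqref{kernel} over the $n+1$ time
increments gives
\[
\int_0^\infty e^{-t}\norm{V_t^{(n)}f}^2dt=\Tr\Theta^n(\ket f\bra f)\rho .
\]
Each $V_t$ is isometric, so for every positive $T$ of trace class
\begin{equation}\label{total}
\sum_{n\ges0}\Tr\Theta^n(T)\rho=\Tr T .
\end{equation}

Now adjoin the component $u_0=(1-|u|^2)^{1/2}$, and redefine $\Sigma$ and
$\Theta$ accordingly. Then $\Sigma$ preserves the trace and fixes all
multiplication operators. The terms on the left of~\eqref{total} can only have
increased, while by~\eqref{trPhi} their partial sums equal
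$\Tr T-\Tr\Theta^N(T)\les\Tr T$. Hence~\eqref{total} still holds, and by linearity
it holds for all $T$ of trace class.

The operator $T=Z-\Theta(Z)=(Z-\varphi)-\Sigma(\Phi(Z)-\varphi)$ is of trace class,
and $\Tr T=\Tr(Z-\Phi(Z))$. For this $T$ the series~\eqref{total} telescopes:
\[
\Tr T=\Tr Z\rho-\lim_{N\to\infty}\Tr\Theta^N(Z)\rho .
\]
Since $\varphi\ges0$ we have $\Tr\Theta^N(Z)\rho\ges\Tr\Theta^N(Z-\varphi)\rho$. The
right-hand side is the $N$th term of the convergent series~\eqref{total} for
$Z-\varphi$, and so tends to zero. The result follows.
\end{proof}

\begin{thm}\label{graph}
Let $P$ be the semigroup determined by $G$ and $w$, acting on $C(G)$ or on
$L^\infty(G)$.
\begin{enumerate}
\item[(a)] If $b_1(G)\ges2$ then $P$ has no Evans--Hudson dilation.
\item[(b)] If $w=1$ then $P$ has an Evans--Hudson dilation if and only if $G$ is
an interval or a circle.
\end{enumerate}
\end{thm}

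\begin{proof}
(a) If there is a dilation then Proposition~\ref{trace}, with $Z=I$ and
$\varphi=1$, gives $\Tr\rho'\les\Tr\rho$. By~\eqref{ind} this says that
$b_1(G)\les1$.

\smallskip
(b) Identify Fock space, for $\noise=\Comp$, with Wiener space. On a circle let
$X^x_t=x+B_t$, and on an interval let $X^x_t$ be the solution of Skorohod's
reflection problem for this path. In both cases $X^x_t$ is continuous in $x$ and
has the flow property, and $j_t(f)=\bigl(x\mapsto f(X^x_t)\bigr)$ is a dilation.

Conversely, suppose that there is a dilation, and let $v$ be a vertex of degree
$d$. We must show that $d\les2$. Choose $\ell>0$ so that the ball of radius $4\ell$
about $v$ is a star with $d$ legs. Parametrise each leg by the distance from $v$,
and orient it outwards (subdividing any loops first). Let $\varphi\ges0$ be smooth,
equal to $1$ on $[0,2\ell]$, and zero beyond $3\ell$; we also regard it as a radial
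function on $G$. Let $g(x)=-\frac12|x|\chi(x)$, where $\chi$ is smooth, real and
even, equals $1$ near $0$, and is supported in $[-\ell,\ell]$. Let $I_{ij}$ be the
$d\times d$ identity matrix and $S_{ij}=2/d-I_{ij}$. Define a self-adjoint operator
$R$, supported on the star, by the kernel
\[
R_{ij}(x,y)=I_{ij}\,\varphi\bigl(\tfrac{x+y}2\bigr)g(x-y)+S_{ij}\,g(x+y),
\]
where $x$ lies on leg $i$ and $y$ on leg $j$.

Fix $y>0$. At $x=0$ the kernel takes the value $(2/d)g(y)$ on every leg, and the sum
over $i$ of its $x$-derivatives is $\sum_i(S_{ij}-I_{ij})g'(y)=0$. At $x=y$ its
$x$-derivative jumps by $-\varphi(y)$. Integration by parts therefore shows that $R$
maps $\init$ into $\Dom D$, and that $DR$ and $\delta R\delta^*$ are given by
$\varphi$ plus the integral operators with kernels $-\partial_x^2R$ and
$\partial_x\partial_yR$ respectively, these derivatives being taken off the diagonal.

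Put $Z=R+\frac12\bigl(DR+(DR)^*\bigr)$. Differentiating $e^{-t}P_tRP_t$ gives
$\int_0^\infty e^{-t}P_tZP_t\,dt=R$, so $\Phi(Z)=\delta R\delta^*$ by~\eqref{Phi}.
Thus $Z-\varphi$ and $\Phi(Z)-\varphi$ have the respective kernels
\begin{align*}
R_{ij}-I_{ij}\bigl(\tfrac14\varphi''g+\varphi g''\bigr)-S_{ij}\,g''(x+y)
&\quad\text{and}\\
I_{ij}\bigl(\tfrac14\varphi''g-\varphi g''\bigr)+S_{ij}\,g''(x+y).&
\end{align*}
Here $\varphi$ and $\varphi''$ are evaluated at $(x+y)/2$, while $g$ and $g''$ are
evaluated at $x-y$ unless otherwise shown. The pointwise derivative $g''$ is smooth
and vanishes near $0$.

Each matrix entry has the form $|x-y|a(x,y)+b(x,y)$, with $a$ and $b$ smooth on
$[0,4\ell]^2$. Such a kernel is of trace class, because $|x-y|$ differs from a
multiple of a Green function by a kernel of finite rank, and smooth kernels are
absolutely convergent sums of products. Its trace is the integral over the diagonal.
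Since $g(0)=0$, $g'(0+)=-\frac12$ and $\Tr S=2-d$, we obtain
\[
\Tr\bigl(Z-\Phi(Z)\bigr)=\Tr R-2(2-d)\int_0^\infty g''(2x)\,dx=\Tr R+\frac d2-1 .
\]
On the other hand $\Tr Z\rho=\Tr R$, as is seen in an eigenbasis of $D$.
Proposition~\ref{trace} therefore gives $d\les2$. A compact connected graph all of
whose degrees are at most two is an interval or a circle.
\end{proof}

\begin{cor}\label{symmetric}
There is a symmetric, conservative Feller semigroup on a compact metric space, the
domain of whose generator is a ${}^*$-algebra, which has no Evans--Hudson dilation.
\end{cor}

\begin{proof}
Let $G$ be a figure of eight with vertex $v$, and let
$w=\operatorname{dist}(\cdot,v)^{-1/2}$. The domain of the Feller generator is
$\{f\in\Dom D:Df\in C(G)\}$. For $f$ and $g$ in this domain, $f'g'/w$ is continuous
away from $v$ and tends to zero at $v$. So the domain is a ${}^*$-algebra,
by~\eqref{leibniz}. Since $b_1(G)=2$, Theorem~\ref{graph}(a) applies.
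\end{proof}

\section{L\'evy processes on quantum groups}\label{levy}

In Section~\ref{smooth} infinitely many particles were forced into a bounded time
interval. We show here that a compactness property rules this out, and that
convolution semigroups on regular quantum groups have that property.

\subsection*{Pointed product systems}

A \emph{pointed product system} is a family of Hilbert spaces $(\Es_t)_{t>0}$, with
associative unitary identifications $\Es_s\ot\Es_t=\Es_{s+t}$, and unit vectors
$\omega_t\in\Es_t$ satisfying $\omega_s\ot\omega_t=\omega_{s+t}$. No measurability is
assumed. We say that it is \emph{Fock} if, for some $\noise$, there are unitaries
$\Es_t\to\Fock_t$ which respect the products and send $\omega_t$ to $\Omega$.

A partition $\pi$ of $[0,t[$ into intervals of lengths $t_1,\dots,t_p$ gives a
factorisation $\Es_t=\Es_{t_1}\ot\dots\ot\Es_{t_p}$. Let $q_i$ be the projection
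$I-\ket{\omega_{t_i}}\bra{\omega_{t_i}}$ in the $i$th factor, and let
$N_\pi=\sum_iq_i$. The operators $N_\pi$ commute, and they increase under refinement
of $\pi$. Let $\Es^n_t$ be the intersection, over all $\pi$, of the spectral subspaces
$\{N_\pi\les n\}$.

The following lemma is a form of a known criterion (cf.\ \cite{Ts2}, \cite{Lie}). We
include a proof because we have no measurable structure to appeal to.

\begin{lemma}\label{fock}
A pointed product system is Fock provided that, for each $t>0$,
\begin{enumerate}
\item[(i)] $\bigcup_n\Es_t^n$ is dense in $\Es_t$, and
\item[(ii)] $\norm{\omega_h\ot x-x\ot\omega_h}\to0$ as $h\to0$, for all $x\in\Es_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Kil_t=\Es^1_t\ominus\Comp\omega_t$. From the definitions,
\[
\Kil_{s+t}=(\Kil_s\ot\omega_t)\oplus(\omega_s\ot\Kil_t).
\]
Let $\Kil$ be the inductive limit of these spaces under the maps
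$x\mapsto x\ot\omega_t$. Then $S_t:x\mapsto\omega_t\ot x$ defines a semigroup of
isometries on $\Kil$, with $\Kil\ominus S_t\Kil=\Kil_t$ and $\bigcap_tS_t\Kil=\{0\}$.
It is strongly continuous by~(ii). By Cooper's theorem (\cite{Coo}) it is therefore the
right shift on some $L^2(\Rplus;\noise)$, and then $\Kil_t=L^2([0,t[;\noise)$.

For each partition $\pi$ of $[0,t[$, the space
\[
\Hil_\pi=\bigotimes_i\bigl(\Comp\omega_{t_i}\oplus\Kil_{t_i}\bigr)
\]
is thus a subspace both of $\Es_t$ and of $\Fock_t$, compatibly with refinement. The
union of these spaces is dense in $\Fock_t$. We obtain isometries $\Fock_t\to\Es_t$ which
respect products and send $\Omega$ to $\omega_t$.

It remains to prove surjectivity. On $\Es^n_t$ the operators $N_\pi$ increase strongly to
a bounded operator $N$. Each $N-N_\pi$ has nonnegative integer spectrum, so the
projections onto $\ker(N-N_\pi)$ converge strongly to the identity. If
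$x\in\ker(N-N_\pi)$ then $N_{\pi'}x=N_\pi x$ for all refinements $\pi'$ of $\pi$. Refining
one interval at a time shows that $x\in\bigotimes_i\Es^1_{t_i}=\Hil_\pi$. So the range of
our isometry contains each $\Es_t^n$, and~(i) completes the proof.
\end{proof}

\begin{propn}\label{compact}
Let $(\Es,\omega)$ be a pointed product system, let $\Hil$ be a Hilbert space, and let
$V_t:\Hil\to\Hil\ot\Es_t$ be isometries satisfying $V_{s+t}=(V_s\ot I)V_t$. Suppose that
\begin{enumerate}
\item[(a)] $C_t:=E^{\omega_t}V_t\to I$ strongly as $t\to0$\textup;
\item[(b)] $(\bra\eta\ot I)V_t:\Hil\to\Es_t$ is compact, for all $\eta\in\Hil$ and
$t>0$\textup;
\item[(c)] each $\Es_t$ is the closed span of the vectors $x_1\ot\dots\ot x_p$, where
$x_i=(\bra{\eta_i}\ot I)V_{t_i}\xi_i$ and $t_1+\dots+t_p=t$.
\end{enumerate}
Then $(\Es,\omega)$ is Fock.
\end{propn}

\begin{proof}
We verify the conditions of Lemma~\ref{fock}. By~(a),
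$\norm{V_h\xi-\xi\ot\omega_h}\to0$ as $h\to0$. Write $V_{t+h}$ first as
$(V_t\ot I)V_h$ and then as $(V_h\ot I)V_t$. This shows that, for
$x=(\bra\eta\ot I)V_t\xi$, the distances from $(\bra\eta\ot I)V_{t+h}\xi$ to
$x\ot\omega_h$ and to $\omega_h\ot x$ both tend to zero. Moving $\omega_h$ past one factor
at a time, and using~(c), gives~(ii).

For~(i), note that $\Es_s^k\ot\Es_t^n\subset\Es_{s+t}^{k+n}$. Note also that the spectral
projections $\mathbf 1(N_\pi\les n)$ decrease to the projection onto $\Es^n_t$. By~(c) it
is therefore enough to show that, for each $t>0$ and each unit vector $\xi\in\Hil$,
\begin{equation}\label{tight}
\lim_{n\to\infty}\sup_\pi\norm{\mathbf 1(N_\pi>n)V_t\xi}=0 .
\end{equation}

\smallskip
\emph{Step 1: a compact operator.}
The formula $T_s(a)=V_s^*(a\ot I)V_s$ defines a semigroup of normal, unital, completely
positive maps on $B(\Hil)$. By~(b) it preserves the compact operators. It is weakly
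continuous on them at $s=0$ by~(a), and hence strongly continuous. Given $\varepsilon>0$, we
can therefore choose a projection $e$ of finite rank such that
\[
\kappa:=\int_0^\infty e^{-s}\,T_s(e)\,ds
\]
is a compact positive contraction with $\ip\xi{\kappa\xi}\ges1-\varepsilon$. Since
$I-\kappa=\int_0^\infty e^{-s}T_s(I-e)\,ds$, we have
\begin{equation}\label{excessive}
e^{-h}T_h(I-\kappa)\les I-\kappa\qquad(h\ges0).
\end{equation}
Put $A_s=I-C_s^*C_s$. Then
\[
\norm{\kappa+A_s}\les1+\norm{\kappa^{1/2}A_s\kappa^{1/2}}^{1/2},
\]
and the last term tends to zero with $s$ because $\kappa$ is compact. Choose $s_0>0$ so that
$\kappa+A_s\les\frac54I$ for $s\les s_0$. For any state $\psi$ on $B(\Hil)$ we then have
\begin{equation}\label{good}
\psi(\kappa)\ges\tfrac34\quad\Longrightarrow\quad
\psi(C_s^*C_s)\ges\tfrac12\ \text{ for all }s\les s_0 .
\end{equation}

\smallskip
\emph{Step 2: counting.}
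Fix $\pi$. List its intervals from right to left, with lengths $h_1,\dots,h_p$, and put
$s_i=h_1+\dots+h_i$. For $\sigma\in\{0,1\}^i$ let $\xi_\sigma$ be the component of
$V_{s_i}\xi$ on which the projection $q_k$ of the $k$th interval equals $\sigma_k$, for each
$k\les i$. The numbers $\norm{\xi_\sigma}^2$ are the consistent distributions of a random
word $(\sigma_1,\dots,\sigma_p)$, and $\sum_i\sigma_i$ has the distribution of $N_\pi$ in the
state $V_t\xi$. Define random states by $\psi_0=\ip\xi{\cdot\,\xi}$ and
\[
\psi_i(a)=\ip{\xi_\sigma}{(a\ot I)\xi_\sigma}/\norm{\xi_\sigma}^2,\qquad
\sigma=(\sigma_1,\dots,\sigma_i).
\]
Conditionally on $\sigma_1,\dots,\sigma_i$, the mean of $\psi_{i+1}$ is
$\psi_i\circ T_{h_{i+1}}$, and the probability that $\sigma_{i+1}=\dots=\sigma_k=0$ is
$\psi_i(C_s^*C_s)$, where $s=s_k-s_i$.

Call $i$ \emph{good} if $\psi_i(\kappa)\ges\frac34$. By~\eqref{excessive},
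$e^{-s_i}\psi_i(I-\kappa)$ is a nonnegative supermartingale with initial value at most
$\varepsilon$. So, by the maximal inequality, every index is good with probability at least
$1-4e^t\varepsilon$.

Call $i$ \emph{final} if $\sigma_i=1$ and $\sigma_k=0$ whenever $s_i<s_k\les s_i+s_0$. There
are at most $1+t/s_0$ final indices. By~\eqref{good},
\[
\mathbb P(\sigma_i=1,\ i\text{ is good})\les2\,\mathbb P(i\text{ is final}).
\]
The expected number of good indices with $\sigma_i=1$ is thus at most $2(1+t/s_0)$, whence
\[
\norm{\mathbf 1(N_\pi>n)V_t\xi}^2\les4e^t\varepsilon+\frac{2(1+t/s_0)}n .
\]
As $s_0$ does not depend on $\pi$, and $\varepsilon$ was arbitrary, this
proves~\eqref{tight}.
\end{proof}

\subsection*{Regular quantum groups}

Let $\mathbb G$ be a locally compact quantum group. Let $W$ be its right multiplicative
unitary, acting on $\Hil\ot\Hil$ where $\Hil=L^2(\mathbb G)$, and let $\Bl=C_0^u(\mathbb G)$ be
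its universal $C^*$-algebra, with coproduct $\Delta$ and counit $\epsilon$. We need the
following facts (\cite{BaS}, \cite{Kus}). There is a unitary $U\in M(K(\Hil)\ot\Bl)$, whose
slices $(\omega_{\eta,\xi}\ot\id)(U)$ by vector functionals span a dense subspace of $\Bl$, and
which satisfies
\begin{equation}\label{U}
(\id\ot\Delta)(U)=U_{12}U_{13},\quad(\id\ot\,\epsilon)(U)=I,\quad
W_{12}U_{13}U_{23}=U_{23}W_{12}.
\end{equation}
The quantum group is \emph{regular} if the closed span of the operators
$(\bra\eta\ot I)W(I\ot\ket\xi)$ is $K(\Hil)$. Locally compact groups and their duals, and all
compact and discrete quantum groups, are regular (\cite{BaS}).

\begin{thm}\label{qg}
Let $\mathbb G$ be regular, and let $(\mu_t)_{t\ges0}$ be states on $\Bl$ such that
$\mu_{s+t}=(\mu_s\ot\mu_t)\circ\Delta$, and $\mu_t\to\mu_0=\epsilon$ weak${}^*$ as $t\to0$. Then
there is a Hilbert space $\noise$, and there are nondegenerate representations $l_t$ of $\Bl$ on
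$\Fock_t$, such that $l_0=\epsilon$,
\[
l_{s+t}=(l_s\ot l_t)\circ\Delta\quad\text{and}\quad
\ip\Omega{l_t(b)\Omega}=\mu_t(b)\qquad(b\in\Bl).
\]
\end{thm}

\begin{proof}
Let $(\Hil_t,\pi_t,\omega_t)$ be the GNS representation of $\mu_t$. The formula
\[
\pi_{s+t}(b)\omega_{s+t}\mapsto(\pi_s\ot\pi_t)(\Delta b)(\omega_s\ot\omega_t)
\]
defines an isometry $\Hil_{s+t}\to\Hil_s\ot\Hil_t$ which intertwines $\pi_{s+t}$ and
$(\pi_s\ot\pi_t)\circ\Delta$. By coassociativity the spaces
$\Hil_{t_1}\ot\dots\ot\Hil_{t_p}$, indexed by the partitions of $[0,t[$, form an inductive
system. The limits $\Es_t$ form a pointed product system. They carry nondegenerate
representations $l_t$ with $l_{s+t}=(l_s\ot l_t)\circ\Delta$, for which $\omega_t$ has vector
state $\mu_t$. Moreover $\Es_t$ is the closed span of the vectors
$l_{t_1}(b_1)\omega_{t_1}\ot\dots\ot l_{t_p}(b_p)\omega_{t_p}$. We need only show that
$(\Es,\omega)$ is Fock.

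Put $U_t=(\id\ot\,l_t)(U)$ and $V_t=U_tE_{\omega_t}$. The first identity in~\eqref{U} gives
$V_{s+t}=(V_s\ot I)V_t$. The contractions $C_t=(\id\ot\,\mu_t)(U)$ converge weakly, and hence
strongly, to $I$. So condition~(a) of Proposition~\ref{compact} holds. Condition~(c) holds because
the slices of $U$ are total in $\Bl$.

For~(b) we use an argument of Baaj and Skandalis (\cite{BaS}). Write $X=U_t$. For
$\zeta\in\Hil\ot\Hil$ and $\zeta'\in\Hil\ot\Es_t$ define
\[
[\zeta,\zeta']=(\bra\zeta\ot I)X_{13}(I\ot\ket{\zeta'})\in B(\Hil;\Es_t);
\]
this is bounded and sesquilinear in the pair $(\zeta,\zeta')$. By the last identity
in~\eqref{U},
\[
[W^*(\eta\ot\eta'),X(\xi\ot v)]
=\bigl((\bra{\eta'}\ot I)X(I\ot\ket v)\bigr)\bigl((\bra\eta\ot I)W(I\ot\ket\xi)\bigr),
\]
which is compact by regularity. Since $W$ and $X$ are unitary, it follows that $[\zeta,\zeta']$ is
compact for all $\zeta$ and $\zeta'$. For a unit vector $\xi\in\Hil$ we have
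$[\eta\ot\xi,\xi\ot\omega_t]=(\bra\eta\ot I)V_t$. Thus~(b) holds, and
Proposition~\ref{compact} applies.
\end{proof}

By an \emph{action} of $\mathbb G$ on a $C^*$-algebra $\Al$ we mean a nondegenerate
${}^*$-homomorphism $\alpha:\Al\to M(\Al\ot\Bl)$ satisfying
\[
(\alpha\ot\id)\alpha=(\id\ot\Delta)\alpha,\qquad(\id\ot\,\epsilon)\alpha=\id,\qquad
\alpha(\Al)(1\ot\Bl)\subset\Al\ot\Bl .
\]
The coproduct is an example.

\begin{cor}
Let $\mathbb G$ and $(\mu_t)_{t\ges0}$ be as in Theorem~\textup{\ref{qg}}, and let $\alpha$ be an
action of $\mathbb G$ on $\Al$. Then the Markov semigroup $P_t=(\id\ot\,\mu_t)\circ\alpha$ has an
Evans--Hudson dilation.
\end{cor}

\begin{proof}
Put $j_t=(\id\ot\,l_t)\circ\alpha$. The third property of an action, together with nondegeneracy of
$l_t$, shows that the matrix elements of $j_t(a)$ lie in $\Al$. The first property
gives~\eqref{cocycle}, the second gives $j_0=\id$, and $E^\Omega j_t(a)E_\Omega=P_t(a)$.
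\end{proof}

\end{document}
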